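# Stratifying quiver Schur algebras via the Künneth formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maksimau and Minets showed that the seminilpotent quiver Schur algebra of the Kronecker quiver is polynomial quasihereditary over every field, for an order compatible with the PBW basis. Their proof rests on an extension of the theory of parity sheaves. We give a short proof which uses no sheaves. It applies one Künneth-type lemma in Borel–Moore homology twice, and it also works over the integers.

## Introduction

KLR algebras categorify one half of a quantum group, and PBW bases correspond to stratifications of these algebras [Kle]. In the best case all strata are polynomial rings, and the algebra is called polynomial quasihereditary, or *polyhereditary*. This happens for Dynkin quivers [Kat, McN]. In affine type one still has stratifications [KM, Mur], but the imaginary strata are not polynomial.

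For the Kronecker quiver, Maksimau and Minets [MM] removed this defect by passing to the seminilpotent quiver Schur algebra $A(\alpha)$. We reprove their theorem in its precise form [MM, Theorems 4.22 and 4.23].

**Theorem** (Theorem 4.6). *Over any field, $A(\alpha)$ is polyhereditary. A polyheredity chain is generated by the idempotents $e_{\kappa,\lambda,\mu}$ of §2.3, taken in lexicographic order. Here $\kappa$ is a marked Kostant partition of $\alpha$, and $\lambda,\mu$ are partitions of its two imaginary multiplicities.*

The order is an essential part of the statement. The cyclic orientation of the quiver gives another polyhereditary structure, which is not compatible with this PBW basis [MM, §4.7].

### The method

The results of Kato and McNamara require finitely many orbits, which the Kronecker quiver does not have. The proof in [MM] therefore develops evenness theories and ersatz parity sheaves. It builds such a theory from parity sheaves on nilpotent cones by the Fourier–Sato transform. It then proves evenness of flag sheaves and splitting of their Mackey filtration by a joint induction, using an adaptation of Zhou's paving theorem [Zho].

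We instead filter the Steinberg variety directly. Over each stratum, the flag variety can be cut into vector bundles over products of a paved variety with a distinguished flag variety. The Künneth formula and the five lemma then identify the corresponding ideal with $Af\otimes_{fAf}fA$ for an idempotent $f$. This reduces the theorem to representations whose second arrow is invertible. There a quadric exchanges the flag variety with a variety over the nilpotent cone, and the same lemma applies again. The only inputs are standard properties of Borel–Moore homology, Kronecker's classification, and the Białynicki-Birula decomposition.

### Earlier work

The strata, the idempotents, and the idea of dualizing one arrow where the other is invertible come from [MM]. Filtering a convolution algebra by orbits is classical [CG, TX], and for finitely many orbits Proposition 3.3 is a homological counterpart of McNamara's theorem [McN]. Definition 1.1 is modelled on the description of heredity ideals in [DR].

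Lemma 4.2 uses the slice argument of [DLP] and torus actions as in [CE]. The vector bundles in Lemma 4.5 go back to [Lus, §9.2]; see also [CEFR, Mak]. Lemma 4.4 is a version of Kashiwara's Fourier isomorphism (see [MR]), and its quadric is borrowed from dimensional reduction [Dav].

### Organisation

Section 1 collects algebraic and topological preliminaries, and Section 2 defines the algebra and its idempotents. Section 3 contains the gluing argument, and Section 4 proves the theorem. Appendix A, which is not used in the proof, recovers the sheaf-theoretic gluing theorem of [MM].

## 1. Prerequisites

The coefficient ring $\Bbbk$ is a field or $\mathbb Z$. Algebras and modules are graded, and polynomial algebras have finitely many generators, all of positive degree.

### 1.1. Tight idempotents

**Definition 1.1.** An idempotent $f\in A$ is *tight* if $Af$ and $fA$ are finitely generated projective $fAf$-modules and the multiplication $Af\otimes_{fAf}fA\to A$ is injective.

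Given idempotents $f_1,\dots,f_N$, put $J_i=\sum_{j\le i}Af_jA$. They form a *tight sequence* if $J_N=A$ and each $f_i$ is tight in $A/J_{i-1}$. The algebras $f_i(A/J_{i-1})f_i$ are the *layers* of the sequence.

Let $A$ be Noetherian and Laurentian over a field. Following [Kle], an ideal $J$ is a *polyheredity ideal* if:

- $\operatorname{Hom}_A(J,A/J)=0$;
- $J$ is a sum of shifts of an indecomposable projective $P$;
- $\operatorname{End}_A(P)^{\rm op}$ is a polynomial algebra, over which $P$ is free of finite rank.

The algebra is *polyhereditary* if it has a chain of ideals $0=J_0\subset\dots\subset J_N=A$ in which each $J_i/J_{i-1}$ is a polyheredity ideal of $A/J_{i-1}$.

A tight sequence with polynomial layers gives such a chain. Indeed, let $f$ be tight with $fAf$ polynomial. Then $Af$ and $fA$ are free over $fAf$, so $AfA$ is a sum of shifts of $P=Af$. Moreover $\operatorname{End}_A(P)^{\rm op}=fAf$, so $P$ is indecomposable, and $\operatorname{Hom}_A(P,A/AfA)=0$.

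**Lemma 1.2.** *Let $(f_i)$ be a tight sequence in $A$. For each $i$, let $e_{i1},e_{i2},\ldots\in f_iAf_i$ be idempotents whose images form a tight sequence in the $i$-th layer, with layers $B_{ij}$. Then the $e_{ij}$, ordered lexicographically, form a tight sequence in $A$ with layers $B_{ij}$.*

*Proof.* Replace $A$ by $A/J_{i-1}$, drop the index $i$, and put $C=fAf$. The functor $T=Af\otimes_C-\otimes_CfA$ is exact, so it identifies $T(I)$ with $AIA$ for every ideal $I\subset C$.

Let $I$ be generated by $e_1,\dots,e_{j-1}$, and put $e=e_j$, $I'=I+CeC$, $\bar C=C/I$, $\bar A=A/AIA$. Then
$$\bar Ae=Af\otimes_C\bar Ce,\qquad e\bar A=e\bar C\otimes_CfA,\qquad e\bar Ae=e\bar Ce=B_j.$$
The first two modules are summands of finite sums of shifts of $\bar Ce$ and $e\bar C$, so they are finitely generated projective over $B_j$. Finally,
$$\bar Ae\otimes_{B_j}e\bar A=T(I'/I)=AI'A/AIA\subset\bar A.$$
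The last ideal obtained in this way is $ACA=AfA$. ∎

### 1.2. Convolution

Varieties are complex, quasi-projective and reduced. Every group $G$ below is an extension of a product of general linear groups by a unipotent group. Hence $H_G=H^*_G(\mathrm{pt})$ is a polynomial algebra concentrated in even degrees. We write $H^G_*$ for equivariant Borel–Moore homology, and call it *even* if it vanishes in odd homological degrees.

For $G$-varieties $X,X'$ over a $G$-variety $S$, put
$$H(X,X')=H^G_*(X\times_SX').$$
If $W$ is a smooth variety, proper over $S$, then Gysin pullback along the diagonal of $W$ followed by pushforward defines an associative convolution
$$H(X,W)\otimes H(W,X')\to H(X,X').$$
The varieties $X$ and $X'$ need not be smooth.

In particular $H(W,W)$ is an algebra, with an idempotent for each union of components of $W$. For components $W',W''$, classes of homological degree $\dim W'+\dim W''-n$ in $H(W',W'')$ have degree $n$. This algebra is a finite module over $H_G$, so over a field it is Noetherian and Laurentian. When it is even, exchanging the two factors is an anti-automorphism.

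We use three standard facts. For convolution see [CG, §§2.6–2.7]; the third fact is the Leray–Hirsch theorem.

**(H1)** Convolution commutes with proper pushforward, smooth pullback and cross products in $X$ and $X'$. It also commutes with restriction to open subsets of $S$.

**(H2)** Call $(L,\Sigma)$ a *model* of $S$ if $L\subset G$ is a closed subgroup, $\Sigma\subset S$ is an $L$-stable subvariety, and $G\times^L\Sigma\to S$ is a composition of affine bundles. Replacing $(G,S)$ by a model changes the groups $H(X,X')$ only by an even shift. It preserves convolution and the grading of $H(W,W)$.

**(H3)** Let $P$ be a projective $G$-variety with an affine paving, not necessarily $G$-stable. Then $H_*^G(P)$ is even and free of finite rank over $H_G$, and $H^G_*(P)\otimes_{H_G}H^G_*(X)\simeq H^G_*(P\times X)$ for every $G$-variety $X$.

## 2. The quiver Schur algebra

### 2.1. Flags

Consider the quiver $1\rightrightarrows0$, with simple roots $\alpha_0,\alpha_1$ and $\delta=\alpha_0+\alpha_1$. Let $V=V_0\oplus V_1$ have dimension vector $\alpha$. The group $G=GL(V_0)\times GL(V_1)$ acts on the space $E=\operatorname{Hom}(V_1,V_0)^2$ of representations $x=(a,b)$.

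A *composition* $\beta$ of $\alpha$ is a sequence of nonzero dimension vectors $\beta^j$ with sum $\alpha$. A flag $F=(0=F^0\subset F^1\subset\dots\subset V)$ of subspaces $F^j=F^j_0\oplus F^j_1$ has *type* $\beta$ if $\dim F^j/F^{j-1}=\beta^j$. It is *compatible* with $(a,b)$ if
$$aF^j_1\subset F^j_0,\qquad bF^j_1\subset F^{j-1}_0\qquad\text{for all }j.$$
Repeating a step of a flag does not affect compatibility, so we discard zero parts of a type when they occur.

Let $Y_\beta$ be the variety of compatible pairs $(x,F)$ with $F$ of type $\beta$. It is a vector bundle over a flag variety, and it is proper over $E$. Put $Y=\bigsqcup_\beta Y_\beta$. The *seminilpotent quiver Schur algebra* is
$$A(\alpha)=H^G_*(Y\times_EY).$$
We write $1_\beta$ for the idempotent of $Y_\beta$.

### 2.2. Representations

We recall Kronecker's classification [ARS, §VIII.7]. Order the positive real roots and two copies of $\delta$ as follows:
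$$\alpha_1>\alpha_1+\delta>\dots>\delta^\bullet>\delta^\circ>\dots>\alpha_0+\delta>\alpha_0.$$
The *slope* $\dim V_1/\dim V$ decreases strictly along this list, except that $\delta^\bullet$ and $\delta^\circ$ both have slope $1/2$.

For each real root $\rho$ there is a unique indecomposable $M_\rho$ of dimension $\rho$, and it has no self-extensions. It has bases $(u_j)$ of $V_0$ and $(v_j)$ of $V_1$ with $av_j=u_j$ and $bv_j=u_{j-1}$, where absent vectors are read as zero. The bases are

- $u_1,\dots,u_i$ and $v_1,\dots,v_{i+1}$ for $\rho=\alpha_1+i\delta$;
- $u_1,\dots,u_{i+1}$ and $v_2,\dots,v_{i+1}$ for $\rho=\alpha_0+i\delta$.

Sums of copies of $M_\rho$ are said to have *class* $\rho$. A representation has class $\delta^\bullet$ if $a$ is invertible and $a^{-1}b$ is nilpotent, and class $\delta^\circ$ if $b$ is invertible.

Every representation is a direct sum $x=\bigoplus x^\rho$ with $x^\rho$ of class $\rho$. If all classes occurring in $x'$ exceed all classes occurring in $x''$, then
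$$\operatorname{Hom}(x',x'')=0,\qquad\operatorname{Ext}^1(x'',x')=0.\tag{2.1}$$
Thus the partial sums $x^{\ge\rho}$ do not depend on the decomposition. They form the *canonical filtration* of $x$. The second equality in (2.1) says that the following map is surjective:
$$\partial:\bigoplus_{i=0,1}\operatorname{Hom}(V''_i,V'_i)\to\operatorname{Hom}(V''_1,V'_0)^2,\qquad\varphi\mapsto x'\varphi_1-\varphi_0x''.\tag{2.2}$$

### 2.3. Idempotents

A *marked Kostant partition* of $\alpha$ is a family $\kappa=(\kappa_\rho)$ of non-negative integers with $\sum\kappa_\rho\rho=\alpha$. We write $\kappa<\kappa'$ if $\kappa_\rho>\kappa'_\rho$ for the largest $\rho$ at which they differ.

Consider triples $(\kappa,\lambda,\mu)$ with $\lambda\vdash\kappa_{\delta^\bullet}$ and $\mu\vdash\kappa_{\delta^\circ}$. Fix any total order on partitions of a given size which refines the dominance order, so that $(1,\dots,1)$ comes first. Order the triples, and also the pairs $\sigma=(\kappa,\lambda)$, lexicographically.

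For a composition $\beta$ of $\kappa_{\delta^\circ}\delta$, let $\gamma(\sigma,\beta)$ be the concatenation, in decreasing order of $\rho$, of the following compositions of $m\rho$, where $m=\kappa_\rho$:
$$\gamma^\rho=\begin{cases}(m\delta,\dots,m\delta,m\alpha_1)&\rho=\alpha_1+i\delta,\\(\lambda^t_1\delta,\lambda^t_2\delta,\dots)&\rho=\delta^\bullet,\\ \beta&\rho=\delta^\circ,\\(m\alpha_0,m\delta,\dots,m\delta)&\rho=\alpha_0+i\delta.\end{cases}$$
Here $\lambda^t$ is the transposed partition. Put
$$\beta(\mu)=(\mu^t_1\alpha_0,\mu^t_1\alpha_1,\mu^t_2\alpha_0,\mu^t_2\alpha_1,\dots),\qquad e_{\kappa,\lambda,\mu}=1_{\gamma(\sigma,\beta(\mu))}.$$
These are the idempotents of [MM, §4.6], listed starting from the smallest ideal as in [MM, Example 5.6].

## 3. Gluing by the Künneth formula

Let $W$ be a smooth $G$-variety, proper over $S$.

**Definition 3.1.** The *$W$-cellular* varieties form the smallest class of $G$-varieties over $S$ which contains the unions of components of $W$ and has the following properties:

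1. If $X$ is cellular and $P$ is as in (H3), then $P\times X$ is cellular.
2. An equivariant vector bundle over a cellular variety is cellular.
3. If a closed $G$-stable subvariety of $X$ and its complement are cellular, then so is $X$.

**Lemma 3.2.** *Assume that $C=H(W,W)$ is even and $X$ is $W$-cellular. Then $H(X,W)$ is even and finitely generated projective over $C$. For every $G$-variety $X'$ over $S$, convolution induces an isomorphism*
$$H(X,W)\otimes_CH(W,X')\xrightarrow{\sim}H(X,X').$$

*Proof.* If $X$ is a union of components of $W$ with idempotent $e$, then $H(X,W)=eC$ and $H(X,X')=eH(W,X')$, so the assertions hold. They are preserved by (1) because of (H3), and by (2) because of the Thom isomorphism.

For (3), let $X_1\subset X$ be closed with complement $X_2$. By evenness, the sequence
$$0\to H(X_1,W)\to H(X,W)\to H(X_2,W)\to0$$
is exact. It splits because the last term is projective, which gives the first assertion. Tensoring with $H(W,X')$ gives a short exact sequence, which by (H1) maps to
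$$H(X_1,X')\to H(X,X')\to H(X_2,X').$$
The maps on the outer terms are isomorphisms. So the last arrow is surjective in all degrees, and the long exact sequence shows that the first arrow is injective. The five lemma concludes the proof. ∎

In the next statement $Y$ is any smooth $G$-variety, proper over a $G$-variety $E$, and $A=H^G_*(Z)$ with $Z=Y\times_EY$.

**Proposition 3.3.** *Let $\emptyset=E_0\subset\dots\subset E_N=E$ be closed $G$-stable subsets. For each $i$, let $Y^i$ be a union of components of $Y$ which maps into $E_i$, and let $f_i$ be its idempotent. Suppose that $S_i=E_i\setminus E_{i-1}$ has a model $(L,\Sigma)$ such that, with $W=Y^i|_\Sigma$,*

- *the algebra $C_i=H^L_*(W\times_\Sigma W)$ is even;*
- *the $L$-variety $Y|_\Sigma$ is $W$-cellular.*

*Then $(f_i)$ is a tight sequence in $A$ with layers $C_i$. Moreover $A$ is even, and $J_i$ is the kernel of restriction to $E\setminus E_i$.*

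*Proof.* The variety $W_i=Y^i|_{S_i}$ is open in $Y^i$, so it is smooth, and hence so is $W$. By (H2) and Lemma 3.2,
$$H(Y|_{S_i},W_i)\otimes_{C_i}H(W_i,Y|_{S_i})\xrightarrow{\sim}H^G_*(Z|_{S_i}).\tag{3.1}$$
The first factor is even and finitely generated projective over $C_i$. By symmetry, so is the second.

Thus each $H^G_*(Z|_{S_i})$ is even, and the long exact sequences of the filtration break into short ones. So $A$ is even, and the groups $J'_i=H^G_*(Z|_{E_i})$ form a chain of ideals with
$$A/J'_i=H^G_*(Z|_{E\setminus E_i}),\qquad J'_i/J'_{i-1}=H^G_*(Z|_{S_i}).$$

Put $\bar A=A/J'_{i-1}$. The part of $Y^i$ over $E\setminus E_{i-1}$ is exactly $W_i$. Hence $f_i\bar Af_i=C_i$, and by (H1) the isomorphism (3.1) is the multiplication map
$$\bar Af_i\otimes_{C_i}f_i\bar A\xrightarrow{\sim}J'_i/J'_{i-1}.$$
Therefore $f_i$ is tight in $\bar A$, and $J'_i=J_i$ by induction. ∎

## 4. Stratification of the quiver Schur algebra

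### 4.1. Strata

We use the following observation twice.

**(N)** Let an operator $\xi$ satisfy $\xi L_j\subset L_{j-1}$ for a flag with $\dim L_j/L_{j-1}=\nu^t_j$. Then $L_j\subset\ker\xi^j$, so the Jordan type of $\xi$ is dominated by $\nu$. A nilpotent operator of Jordan type $\nu$ has exactly one such flag.

For $x\in E$, define $\sigma(x)=(\kappa(x),\lambda(x))$ as follows: $\dim x^\rho=\kappa(x)_\rho\,\rho$, and $\lambda(x)$ is the Jordan type of $a^{-1}b$ on $x^{\delta^\bullet}$. Put
$$S_\sigma=\{x:\sigma(x)=\sigma\},\qquad Y^\sigma=\bigsqcup_\beta Y_{\gamma(\sigma,\beta)}.$$

**Lemma 4.1.** *If $x$ has a compatible flag of type $\gamma(\sigma,\beta)$, then $\sigma(x)\le\sigma$. If $\sigma(x)=\sigma$, such flags refine the canonical filtration and correspond bijectively to compatible flags of type $\beta$ in $x^{\delta^\circ}$.*

*Proof.* Write $\sigma=(\kappa,\lambda)$, and let $\rho$ be largest with $\kappa_\rho\ne0$. The flag contains a subrepresentation $N$ of dimension $\kappa_\rho\rho$. If $x$ has a summand of class greater than $\rho$, then $\kappa(x)<\kappa$.

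Otherwise $N$ has no such summand either, by (2.1), so all its summands have the slope of $\rho$. This forces $N$ to have class $\rho$, unless $\rho=\delta^\bullet$ and $N$ has a summand of class $\delta^\circ$. In that case $\det(a+tb)$ on $N$ would have positive degree in $t$. But the flag of type $\gamma^{\delta^\bullet}$ shows that this determinant does not depend on $t$.

Hence $N\subset x^\rho$ by (2.1). Either the inclusion is strict and $\kappa(x)<\kappa$, or we repeat the argument with $x/N$. So $\kappa(x)\le\kappa$. In case of equality, the flag refines the canonical filtration and amounts to a compatible flag of type $\gamma^\rho$ in each $x^\rho$.

For $\rho=\delta^\bullet$ we may take $a=1$. Then $F_1^j=F_0^j$, and (N) applies to $b$. For real $\rho$, the spans of the basis vectors of index at most $j$ form a compatible flag of type $\gamma^\rho$ in $M_\rho^{\oplus m}$. It is the only one, because comparing dimensions forces

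- $F_1^j=b^{-1}F_0^{j-1}$ and $F_0^j=aF_1^j$, by ascending induction on $j$, if $\rho=\alpha_1+i\delta$;
- $F_0^{j-1}=bF_1^j$ and $F_1^{j-1}=a^{-1}F_0^{j-1}$, by descending induction on $j$, if $\rho=\alpha_0+i\delta$. ∎

Every representation of dimension $k\delta$ has a compatible flag of type $(k\alpha_0,k\alpha_1)$, so the image of $Y^\sigma$ contains $S_\sigma$. By the lemma,
$$E_\sigma=\bigcup_{\tau\le\sigma}S_\tau$$
is the union of the images of the proper maps $Y^\tau\to E$ for $\tau\le\sigma$. In particular it is closed.

### 4.2. Pavings

Let $V_0=V_1=\mathbb C^k$, and let $\beta$ run over the compositions of $k\delta$. Denote by $Y^\circ=\bigsqcup Y^\circ_\beta$ the restriction of $Y$ to $\{(a,1)\}=\mathfrak{gl}_k$.

Let $\mathcal F=\bigsqcup\mathcal F_\beta$ be the variety of flags with $F_1^j\subset F_0^{j-1}$ for all $j$. Choosing first $F_0$ and then $F_1^1,F_1^2,\dots$ shows that each nonempty $\mathcal F_\beta$ is a tower of Grassmann bundles. The variety $Y^\circ$ is a subbundle of $\mathcal F\times\mathfrak{gl}_k$, and its orthogonal under the trace form is
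$$Y^\perp=\{(F,\xi):\xi F_0^j\subset F_1^{j-1}\text{ for all }j\}.$$
Every such $\xi$ is nilpotent. For $\beta=\beta(\mu)$, the flags $F_0$ and $F_1$ consist of the same subspaces $L_j$, with $\dim L_j/L_{j-1}=\mu_j^t$, and the condition on $\xi$ reads $\xi L_j\subset L_{j-1}$.

**Lemma 4.2.** *The fibres of $Y^\perp\to\mathfrak{gl}_k$ have affine pavings. So do the fibres of $Y\to E$ over representations of a single class $\rho\ne\delta^\circ$.*

*Proof.* We first find a $\mathbb C^*$-action which fixes the given point, has finitely many fixed flags, and has positive weights on the normal space to the orbit of the point.

Let $\xi$ be nilpotent with $d$ Jordan blocks. Grade $\mathbb C^k$ so that $\xi$ has degree $d$ and the generators of the blocks have degrees $0,\dots,d-1$. Let $t$ act on vectors of degree $i$ by $t^{-i}$, and in addition rescale $\mathfrak{gl}_k$ by $t^d$. This fixes $\xi$. The vectors of the Jordan basis have distinct degrees, so finitely many flags are fixed. An operator commuting with $\xi$ is determined by its values on the generators, so the centralizer lies in degrees greater than $-d$. Its dual $\mathfrak{gl}_k/[\mathfrak{gl}_k,\xi]$ lies in degrees less than $d$, and therefore has positive weights.

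For a representation $(1,\xi)$ of class $\delta^\bullet$, use this grading on both $V_0$ and $V_1$, and rescale only the arrow $b$. The normal space is again $\mathfrak{gl}_k/[\mathfrak{gl}_k,\xi]$. For $M_\rho^{\oplus d}$, give the vectors $u_j,v_j$ of the $r$-th summand degree $r-dj$, and again rescale $b$ by $t^d$. Here the normal space $\operatorname{Ext}^1(M_\rho^{\oplus d},M_\rho^{\oplus d})$ is zero.

In each case, call the point $y$ and choose a $\mathbb C^*$-stable complement $N$ to the tangent space of its orbit. The slice $y+N$ is transverse to orbits near $y$, hence everywhere, since the action contracts it to $y$. So its preimage in $Y^\perp$ or $Y$ is smooth. The fibre over $y$ consists of the points of this preimage which have a limit as $t\to\infty$. By [BB], the points with a given limit form an affine space. These spaces are the intersections of the fibre with Schubert cells, so they form a paving. ∎

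### 4.3. One invertible arrow

Let $Z^\circ$ and $Z^\perp$ be the fibre squares of $Y^\circ$ and $Y^\perp$ over $\mathfrak{gl}_k$, and put
$$C^\circ=H_*^{GL_k}(Z^\circ),\qquad C^\perp=H_*^{GL_k}(Z^\perp).$$
Let $G_\mu\subset GL_k$ be the centralizer of a nilpotent matrix $\xi_\mu$ of Jordan type $\mu$.

**Lemma 4.3.** *The algebra $C^\perp$ is even, and the idempotents $1_{\beta(\mu)}$, $\mu\vdash k$, form a tight sequence in it with layers $H_{G_\mu}$.*

*Proof.* Apply Proposition 3.3 to the nilpotent cone, stratified by orbits, with models $(G_\mu,\{\xi_\mu\})$. By (N), the variety $Y^\perp_{\beta(\mu)}$ maps into the union of the orbits of type at most $\mu$, and its fibre $W$ over $\xi_\mu$ is a point. The fibre of $Y^\perp$ is $W$-cellular by Lemma 4.2. ∎

**Lemma 4.4.** *The algebra $C^\circ$ is even, and there is an isomorphism of graded algebras $C^\circ\simeq C^\perp$ preserving every $1_\beta$.*

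*Proof.* All cohomology in this proof is $GL_k$-equivariant. The varieties $Z^\circ$ and $Z^\perp$ are closed in the vector bundles
$$T^\circ=Y^\circ\times\mathcal F,\qquad T^\perp=\mathcal F\times Y^\perp$$
over $\mathcal F^2$. In their direct sum $D$, consider the quadric
$$Q=\{(F,F',a,\xi):\operatorname{tr}(a\xi)=1\}.$$
For fixed $(F,F',a)$, the linear form $\xi\mapsto\operatorname{tr}(a\xi)$ vanishes identically if and only if $(F,F',a)\in Z^\circ$. So $Q$ is an affine bundle over $T^\circ\setminus Z^\circ$, and symmetrically over $T^\perp\setminus Z^\perp$. Poincaré duality and homotopy invariance give a linear isomorphism
$$\Psi:\ C^\circ=H^*(T^\circ,T^\circ\setminus Z^\circ)\simeq H^*(D,Q)\simeq H^*(T^\perp,T^\perp\setminus Z^\perp)=C^\perp.$$
Hence $C^\circ$ is even. Let $r_\beta$ be the rank of $Y^\circ_\beta$. On both sides, degree $n$ in the $(\beta,\gamma)$ component corresponds to cohomological degree $n+\dim\mathcal F_\beta+\dim\mathcal F_\gamma+r_\beta-r_\gamma$. So $\Psi$ is graded.

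Forgetting supports gives maps $\theta^\circ,\theta^\perp$ from the two algebras to $H^*(\mathcal F^2)$, with $\theta^\circ=\theta^\perp\Psi$. By the Künneth formula and Poincaré duality, the convolution algebra $H^*(\mathcal F^2)$ is $\operatorname{End}_{H_{GL_k}}H^*(\mathcal F)$. By the projection formula, $\theta^\circ$ is the convolution action of $C^\circ$ on $H^*(Y^\circ)=H^*(\mathcal F)$, so it is a homomorphism. Exchanging the factors shows the same for $\theta^\perp$. Both maps send $1_\beta$ to the projection onto $H^*(\mathcal F_\beta)$. It therefore suffices to show that $\theta^\perp$ is injective.

Its kernel is an ideal, and the $1_{\beta(\mu)}$ generate the unit ideal by Lemma 4.3. So we need only check injectivity on $1_{\beta(\mu)}C^\perp1_{\beta(\nu)}$. Now $\mathcal F_{\beta(\mu)}\times\mathcal F_{\beta(\nu)}$ is a product of two partial flag varieties, and has finitely many $GL_k$-orbits $\Omega$. Each $H^*(\Omega)$ is even and embeds in the polynomial ring $\Bbbk[t_1,\dots,t_k]$ of a maximal torus.

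Over $\Omega$, the variety $Z^\perp$ is a subbundle of $T^\perp$, and the fibres of $T^\perp$ are nilradicals of parabolic subalgebras. Pushforward from this subbundle is multiplication by the Euler class of the quotient. That class is a product of roots $t_i-t_j$, so the pushforward is injective. By evenness, these pushforwards form the associated graded map of $\theta^\perp$ for the filtration by orbits. Hence $\theta^\perp$ is injective. ∎

### 4.4. Cellularity

Fix $\sigma=(\kappa,\lambda)$ and put $k=\kappa_{\delta^\circ}$. Choose a decomposition $V=\bigoplus V^\rho$ with $\dim V^\rho=\kappa_\rho\rho$, and identify both components of $V^{\delta^\circ}$ with $\mathbb C^k$. For $\rho\neq\delta^\circ$, fix a representation $x^\rho$ on $V^\rho$ in the isomorphism class prescribed by $\sigma$. Put
$$\Sigma=\Big\{(a,1)\oplus\bigoplus_{\rho\ne\delta^\circ}x^\rho:\ a\in\mathfrak{gl}_k\Big\},\qquad K_\sigma=\prod_{\rho\ne\delta^\circ}\operatorname{Aut}(x^\rho),\qquad L=K_\sigma\times GL_k.$$
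By Lemma 4.1, we have $Y^\sigma|_\Sigma=Y^\circ$, with trivial action of $K_\sigma$.

**Lemma 4.5.** *The pair $(L,\Sigma)$ is a model of $S_\sigma$, and $Y|_\Sigma$ is $Y^\circ$-cellular.*

*Proof.* We first check that the canonical filtration consists of subbundles over $S_\sigma$. For each $\rho$, one of $x^{>\rho}$ and $x/x^{>\rho}$ has no summand of class $\delta^\circ$, so it is isomorphic to a representation $N$ independent of $x\in S_\sigma$. By (2.1), $\operatorname{Hom}(N,x)$ in the first case and $\operatorname{Hom}(x,N)$ in the second have constant dimension. So $x^{>\rho}$ is the image of the bundle map $\operatorname{Hom}(N,x)\otimes N\to x$, or the kernel of the bundle map $x\to\operatorname{Hom}(x,N)^*\otimes N$. In either case the map has constant rank.

A point of $G\times^L\Sigma$ is a point $x\in S_\sigma$ together with an invariant complement to $x^{>\rho}$ in $x^{\ge\rho}$ for every $\rho$. Locally on $S_\sigma$, choose a linear complement. The invariant complements are then the graphs of the solutions of an inhomogeneous linear equation, whose linear part is the surjection (2.2). They form an affine bundle, which proves the first claim.

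For the second claim, write $V=V'\oplus V''$, where $V'$ is the nonzero $V^\rho$ with largest $\rho$ and $V''$ is the sum of the others. A flag $F$ induces a flag $F'$ in $V'$ by intersection and a flag $F''$ in $V''$ by projection. Partition $Y_\beta|_\Sigma$ according to the dimension vectors of the spaces $F'^j$. The pieces are preimages of orbits of the stabilizer of $V'$, so they are the successive differences of a filtration by closed subsets.

The flags inducing given $F',F''$ are the flags $(1+\varphi)(F'\oplus F'')$, with $\varphi$ in the source of (2.2), taken modulo maps sending each $F''^j$ into $F'^j$. For $x=x'\oplus x''\in\Sigma$ we have
$$(1+\varphi)^{-1}x(1+\varphi)=x+\partial\varphi.$$
So such a flag is compatible with $x$ if and only if $F'$ and $F''$ are compatible with $x'$ and $x''$, and $\partial\varphi$ lies in the subspace
$$\{(a,b):aF_1''^{\,j}\subset F_0'^{\,j},\ bF_1''^{\,j}\subset F_0'^{\,j-1}\text{ for all }j\}.$$
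Since $\partial$ is surjective, each piece is the kernel of a surjection of vector bundles on the variety of compatible triples $(x,F',F'')$.

Repeat this with $V''$ in place of $V$. In the end $Y_\beta|_\Sigma$ is cut into $L$-equivariant towers of vector bundles over varieties $P\times Y^\circ_{\beta'}$. Here $P$ is a product of varieties of compatible flags in the $x^\rho$, $\rho\ne\delta^\circ$, and it has an affine paving by Lemma 4.2. ∎

### 4.5. Polyheredity

**Theorem 4.6.** *Let $\Bbbk$ be a field or $\mathbb Z$. The idempotents $e_{\kappa,\lambda,\mu}$, in the order of §2.3, form a tight sequence in $A(\alpha)$ with polynomial layers $H_{K_\sigma}\otimes H_{G_\mu}$, where $\sigma=(\kappa,\lambda)$. In particular, over any field they define a polyhereditary structure on $A(\alpha)$.*

*Proof.* Apply Proposition 3.3 to the closed subsets $E_\sigma$ and the varieties $Y^\sigma$ of §4.1. Lemma 4.5 provides the models and cellularity. The algebra attached to $S_\sigma$ is
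$$H_*^{K_\sigma\times GL_k}(Z^\circ)=H_{K_\sigma}\otimes C^\circ,$$
which is even by Lemma 4.4. So the idempotents of the varieties $Y^\sigma$ form a tight sequence with these layers.

The image of $e_{\kappa,\lambda,\mu}$ in this layer is $1\otimes1_{\beta(\mu)}$. By Lemmas 4.3 and 4.4, as $\mu$ varies these images form a tight sequence with layers $H_{K_\sigma}\otimes H_{G_\mu}$. We conclude by Lemma 1.2. ∎

We also recover [MM, Theorem 5.5]. A composition of $n\delta$ is *noncuspidal* if one of its initial sums has slope greater than $1/2$. The *semicuspidal algebra* is the quotient of $A(n\delta)$ by the ideal generated by the corresponding idempotents.

**Corollary 4.7.** *Over a field, the semicuspidal algebra is polyhereditary, with chain given by those $e_{\kappa,\lambda,\mu}$ for which $\kappa$ involves no real root.*

*Proof.* If $\kappa$ involves a real root, it involves one of slope greater than $1/2$. So the corresponding idempotents are noncuspidal and form an initial segment of the sequence. By Proposition 3.3, they generate the kernel of restriction to the locus where only the classes $\delta^\bullet$ and $\delta^\circ$ occur. By (2.1), no representation in that locus has a subrepresentation of slope greater than $1/2$. Hence this kernel contains every noncuspidal idempotent. ∎

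## Appendix A. Gluing evenness theories

Proposition 3.3 takes the place of the gluing theorem [MM, Theorem 3.18]. For completeness we derive the polyhereditary form of that theorem from the same filtration by supports. The argument condenses the one in [MM]. Here $\Bbbk$ is a field.

An *evenness theory* on a quotient stack is a class of constructible complexes, called even, with finite-dimensional Hom spaces and no odd extensions. It is closed under even shifts, sums, summands and duality. Suppose it has finitely many indecomposables $\mathcal E(\mu)$ up to shift, totally ordered. Let $\operatorname{Ext}_\mu(\mathcal A,\mathcal B)$ be the span of the extensions factoring through some $\mathcal E(\nu)$ with $\nu\le\mu$, modulo the same span for $\nu<\mu$. The theory is *polyhereditary* if, for all $\mu$ and all even $\mathcal A,\mathcal B$:

- $B_\mu=\operatorname{Ext}_\mu(\mathcal E(\mu),\mathcal E(\mu))$ is a polynomial algebra;
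- $\operatorname{Ext}_\mu(\mathcal A,\mathcal E(\mu))$ is free of finite rank over $B_\mu$;
- composition identifies $\operatorname{Ext}_\mu(\mathcal A,\mathcal E(\mu))\otimes_{B_\mu}\operatorname{Ext}_\mu(\mathcal E(\mu),\mathcal B)$ with $\operatorname{Ext}_\mu(\mathcal A,\mathcal B)$.

Let $X=\bigsqcup X_s$ be a finite stratification with each $X_{\le s}$ closed, and with inclusions $i_s$. Given a theory on each stratum, call $\mathcal A$ even on $X$ if all $i_s^*\mathcal A$ and $i_s^!\mathcal A$ are even.

**Proposition A.1.** *Suppose that the theory on each stratum is polyhereditary, and that each indecomposable $\mathcal E_s(\mu)$ extends to an indecomposable even complex $\mathcal E(s,\mu)$ supported on $X_{\le s}$. Then the theory on $X$ is polyhereditary for the lexicographic order.*

*Proof.* For even $\mathcal A,\mathcal B$, let $I_s\subset\operatorname{Ext}^*(\mathcal A,\mathcal B)$ be the kernel of restriction to $X\setminus X_{\le s}$. The groups $\operatorname{Ext}^*(i_s^*\mathcal A,i_s^!\mathcal B)$ are even, so the long exact sequences identify them with $I_s/I_{s-1}$.

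If $\mathcal A$ or $\mathcal B$ is supported on $X_{\le s}$, then $I_s$ is the whole group. Hence every composition $i_s^*\mathcal A\to\mathcal E_s(\mu)\to i_s^!\mathcal B$ lifts to a composition through $\mathcal E(s,\mu)$. Since $i_s^*\mathcal A$ is a sum of shifts of the $\mathcal E_s(\mu)$, induction shows that $I_s$ is spanned by the extensions factoring through the $\mathcal E(r,\mu)$ with $r\le s$.

Apply this to the identity of an indecomposable even complex. Its endomorphism ring is local, so it is a shift of some $\mathcal E(s,\mu)$. We also obtain
$$\operatorname{Ext}_{(s,\mu)}(\mathcal A,\mathcal B)=\operatorname{Ext}_\mu(i_s^*\mathcal A,i_s^!\mathcal B),$$
compatibly with composition through $\mathcal E(s,\mu)$. So the three conditions on $X$ follow from those on $X_s$. ∎
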